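\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[left=1.25in, right=1.25in, top=1.1in, bottom=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of a lower bound on the\\ size-Ramsey number of a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that, for large $n$, the edges of any graph with at most $3.9n$ edges can be 2-colored with no monochromatic path on $n$ vertices. Bal and DeBiasio proved this with $3.75-o(1)$ in place of $3.9$ by a considerably longer argument. We also shorten the proof of their $r$-color bounds.
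\end{abstract}

\section{Introduction}

The \emph{$r$-color size-Ramsey number} $\hat{R}_r(H)$ of a graph $H$ is the least number of edges in a graph that contains a monochromatic copy of $H$ however its edges are colored with $r$ colors. We abbreviate $\hat{R}_2(H)$ to $\hat{R}(H)$, and $P_n$ denotes the $n$-vertex path.

Answering a question of Erd\H{o}s \cite{Er}, Beck \cite{B1} showed that $\hat{R}(P_n)$ is linear in $n$. Dudek and Pra{\l}at \cite{DP} have since brought the upper bound down to $74n$ for large $n$. In the other direction, the leading constant was raised to $9/4$ by Beck \cite{B1,B2}, to $1+\sqrt2$ by Bollob\'as \cite{Bol}, and to $5/2$ in \cite{DP}. The strongest lower bound we know of is the theorem of Bal and DeBiasio \cite{BD} that $\hat{R}(P_n)\geq (3.75-o(1))n$. Our purpose is to give a simpler proof of that theorem. The simpler proof also gives a better constant.

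\begin{theorem}\label{thm:two}
If $n$ is sufficiently large, then every graph with at most $3.9n$ edges has a 2-coloring with no monochromatic $P_n$. That is, $\hat{R}(P_n)>3.9n$.
\end{theorem}

For $r$ colors, Krivelevich \cite{K} proved $\hat{R}_r(P_n)=O((r^2\log r)n)$, and Beke, Li and Sahasrabudhe \cite{BLS} recently showed that this is the correct order of magnitude. Explicit lower bounds, which remain of interest for small $r$, appear in \cite{DP}, \cite{K} and \cite{BD}. The last of these papers gives the leading constants $\binom r2+2.75$ and $q^2$, with $q$ as below, by two separate arguments. Both follow from the next statement (see Remark \ref{rem:compare}).

\begin{theorem}\label{thm:many}
Fix $r\geq 3$, and let $q$ be the largest prime power less than $r$. Then $\hat{R}_r(P_n)\geq (q^2+q-o(1))n$.
\end{theorem}

\subsection{Outline, Notation}

We keep the basic plan of \cite{BD}, which in turn comes from work on bisection width by Kostochka and Melnikov \cite{KM} and Alon \cite{A}. One cuts a spanning tree into small pieces, groups the pieces at random into parts of order less than $n$, and uses blue inside the parts and red between them. We make two changes.

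1) In \cite{BD} a red path is bounded by the number of red \emph{edges}. For graphs on at most $2n$ vertices this gives only the constant $2+\sqrt3<3.75$. To reach $3.75$, a second coloring, built from an induced matching, is needed for graphs of order between roughly $3n/2$ and $5n/3$. We count instead the \emph{vertices with at least two red edges}, since only these can be interior to a red path. (That remark is already behind Beck's bound and the second coloring just mentioned.) The new point is that, in a random bisection of the pieces of a connected graph with $m$ edges, the expected number of such vertices is at most about $m/4$, whatever the order or the degrees of the graph. One coloring now suffices.

2) We cut the tree at vertices rather than at edges, and we simply discard the vertices by which a part overflows. Discarded vertices are cheap, so we need no assumption on the minimum or maximum degree, no exponential concentration inequality, and no rebalancing of the parts.

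Section \ref{sec:lems} contains three elementary lemmas, from which Theorem \ref{thm:two} is deduced in Section \ref{sec:two}. Section \ref{sec:many}, on Theorem \ref{thm:many}, can be read independently. Section \ref{sec:concl} discusses how much further the method goes.

Colorings are always colorings of edges. The \emph{order} of a graph is its number of vertices. Given a set $S\subseteq V(G)$ and a partition of $V(G)\setminus S$, an edge of $G-S$ is \emph{crossing} if its ends lie in different parts. We write $x^+$ for $\max\{x,0\}$.

\section{Lemmas}\label{sec:lems}

\subsection{The coloring}

\begin{lemma}\label{lem:color}
Let $G$ be a graph, let $S\subseteq V(G)$, and let $\mathcal{U}$ be a partition of $V(G)\setminus S$. Let $D$ be the set of vertices incident with at least two crossing edges, and let $t=\sum_{U\in\mathcal{U}}(|U|-n+1)^+$. If
\[|D|+3(|S|+t)+2<n,\]
then $G$ has a 2-coloring with no monochromatic $P_n$.
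\end{lemma}

\begin{proof}
Move $(|U|-n+1)^+$ vertices from each part $U$ into $S$, obtaining a set $S'$ of size $|S|+t$. Color an edge blue if it lies within what remains of a part, and red otherwise. Every blue path has order at most $n-1$.

On a red path, at most $3|S'|+2$ vertices are ends of the path, belong to $S'$, or are next to a vertex of $S'$ along the path. At any other vertex both path edges are crossing, so that vertex is in $D$. Hence the path has order at most $|D|+3|S'|+2<n$.
\end{proof}

\subsection{Cutting a tree into small pieces}

The following fact is standard.

\begin{lemma}\label{lem:tree}
For every tree $T$ of order $N$ and every real $\ell\geq1$, there is a set $S$ of at most $N/\ell$ vertices such that all components of $T-S$ have order at most $\ell$.
\end{lemma}

\begin{proof}
If $N\leq\ell$, take $S=\emptyset$. Otherwise root $T$, and let $T_v$ denote the subtree formed by $v$ and its descendants. Choose $v$ as far from the root as possible such that $T_v$ has more than $\ell$ vertices. The components of $T_v-v$ have order at most $\ell$. Put $v$ in $S$ and apply induction to $T-V(T_v)$, which is empty or a tree of order less than $N-\ell$.
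\end{proof}

\subsection{Main lemma}

\begin{lemma}\label{lem:coins}
Let $Z=\sum_j w_j\xi_j$, where the $w_j$ are positive integers with sum $k\geq0$ and the $\xi_j$ are independent and uniform on $\{0,1\}$. Then $\PP[Z\geq2]\leq (k+2)/8$.
\end{lemma}

\begin{proof}
Suppose some weight, say $w_1$, is at least $2$. Then $Z'=Z-w_1\xi_1$ has mean at most $(k-2)/2$. Conditioning on $\xi_1$ and using Markov's inequality,
\[\PP[Z\geq2]=\frac12+\frac12\,\PP[Z'\geq2]\leq\frac12+\frac{k-2}{8}=\frac{k+2}{8}.\]
If all weights are $1$, then $Z$ is binomial. For $k=0,1,\dots,5$ the probability is $0,0,\frac14,\frac12,\frac{11}{16},\frac{13}{16}$, which is below $(k+2)/8$ each time. For $k\geq6$ the bound is trivial.
\end{proof}

\section{Two colors}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $G$ have $N$ vertices and $m\leq3.9n$ edges. Components can be colored separately, so we may assume that $G$ is connected. In particular, $N\leq m+1\leq4n$. Fix a spanning tree $T$. By Lemma \ref{lem:tree}, there is a set $S$ with $|S|\leq4n^{2/3}$ such that every component of $T-S$ has order at most $n^{1/3}$. Call the vertex sets of these components \emph{blocks}.

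Set $p=\min\{1/2,\,n/N\}$. Independently for each block, put it into a part $A$ with probability $p$, put it into a part $B$ with probability $p$, and otherwise leave it as a part on its own. For this random partition of $V(G)\setminus S$, define $D$ and $t$ as in Lemma \ref{lem:color}.

Only $A$ and $B$ can contribute to $t$. We have $\EE|A|\leq pN\leq n$ and, summing over the blocks $K$,
\[\Var|A|\leq\sum_K|K|^2\leq n^{1/3}N\leq4n^{4/3}.\]
Therefore $\EE(|A|-n+1)^+\leq1+\sqrt{\Var|A|}\leq1+2n^{2/3}$. The same holds for $B$, so $\EE t\leq2+4n^{2/3}$.

We claim that
\begin{equation}\label{eq:D}
\EE|D|\leq0.999n+1.
\end{equation}
Note that an edge of $T-S$ lies inside a block, so only the $m-N+1$ edges outside $T$ can be crossing.

\medskip\noindent
\textbf{Case 1} ($N\leq2n$) Here $p=1/2$, so every block goes to $A$ or to $B$. For $v\in V(G)$, let $k_v$ be the number of edges at $v$ that are not in $T$. Fix $v\notin S$ and condition on the part containing $v$. Each of the other blocks lands in the opposite part independently with probability $1/2$. The number of crossing edges at $v$ is thus a sum as in Lemma \ref{lem:coins}, whose weights are the nonzero numbers of neighbors of $v$ in these blocks. The weights add up to at most $k_v$, so $\PP[v\in D]\leq(k_v+2)/8$. Hence
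\[\EE|D|\leq\sum_{v\in V(G)}\frac{k_v+2}{8}=\frac{2(m-N+1)+2N}{8}=\frac{m+1}{4}\leq0.975n+1.\]

\noindent
\textbf{Case 2} ($N>2n$) Here $N=n/p$. An edge between two distinct blocks is crossing unless both blocks go to $A$ or both go to $B$, so it is crossing with probability $1-2p^2$. By double counting, $|D|$ is at most the number of crossing edges. Hence
\[\EE|D|\leq(1-2p^2)(m-N+1)\leq(1-2p^2)\Big(3.9-\frac1p\Big)n+1.\]
Since $5p+1/p\geq2\sqrt5>4.472$ and $7p-7.8p^2\leq49/31.2<1.571$, we have
\[(1-2p^2)\Big(3.9-\frac1p\Big)=3.9-\Big(5p+\frac1p\Big)+(7p-7.8p^2)<0.999.\]

This proves \eqref{eq:D}. It follows that, for large $n$,
\[\EE\big[|D|+3(|S|+t)+2\big]\leq0.999n+24n^{2/3}+9<n,\]
so some outcome satisfies the hypothesis of Lemma \ref{lem:color}.
\end{proof}

\section{More than two colors}\label{sec:many}

For a prime power $q$, the affine plane $\mathbb{F}_q^2$ has $q^2$ points and $q^2+q$ lines, each line containing $q$ points. Two distinct points lie on exactly one common line. The lines fall into $q+1$ parallel classes, and each point lies on exactly one line of each class.

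Mapping the vertices randomly to this plane is Krivelevich's idea \cite{K}, and Bal and DeBiasio \cite{BD} observed that the vertices of high degree do not need a color of their own. Our only addition concerns an edge whose ends receive the same point. We charge it to one random line through that point, rather than to all of them.

\begin{proof}[Proof of Theorem \ref{thm:many}]
Fix $\ep>0$, let $n$ be large, and let $G$ have $m\leq(1-\ep)(q^2+q)n$ edges. Give each vertex an independent uniformly random point of $\mathbb{F}_q^2$. Then, independently for each edge, choose a uniformly random line among those containing the points of both its ends. Color the edge by the parallel class of its line. This uses at most $q+1\leq r$ colors. Adjacent edges of the same color have parallel lines with a common point, so they have the same line. Hence all edges of a monochromatic path have the same line.

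Let $S$ be the set of vertices of degree greater than $n^{1/3}$, so that $|S|=O(n^{2/3})$. For a line $L$, let $X_L$ count the edges of $G-S$ whose line is $L$. A given edge has line $L$ with probability
\[\frac{q(q-1)}{q^4}+\frac{q}{q^4}\cdot\frac1{q+1}=\frac1{q^2+q},\]
so $\EE X_L\leq(1-\ep)n$. Disjoint edges receive independent lines, and each edge of $G-S$ meets at most $2n^{1/3}$ edges, itself included. Thus $\Var X_L\leq2n^{1/3}m=O(n^{4/3})$. By Chebyshev's inequality and a union bound, there is an outcome with $X_L\leq(1-\ep/2)n$ for every $L$. In this outcome a monochromatic path has at most $(1-\ep/2)n+2|S|<n-1$ edges.
\end{proof}

\begin{remark}\label{rem:compare}
In Theorem \ref{thm:many} we always have $q^2+q>\binom r2+2.75$. For $r=3$ this reads $6>5.75$. For $r\geq4$ we have $q\geq3$, and $r$ is at most the next prime power after $q$, which is at most $7q/5$. The last bound can be checked directly for $q<25$, and otherwise it follows from Nagura's theorem \cite{N} that there is a prime between $x$ and $6x/5$ whenever $x\geq25$. Hence $\binom r2<q^2$ and $2.75<q$.
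\end{remark}

\section{Additional observations and conclusion}\label{sec:concl}

We chose the constant $3.9$ to keep the proof short. A little more is gained by collecting the leftover blocks into a third part, which leads to the three-part computation of \cite{BD}.

\begin{observation}\label{obs:more}
Fix $3\leq c<4$, let $n$ be sufficiently large, and let $G$ be a connected graph with $N$ vertices and at most $cn$ edges. If $N\leq2n$, or $N\geq2.4n$, or $c<(9+3\sqrt5)/4\approx3.927$, then $G$ has a 2-coloring with no monochromatic $P_n$. In particular, $\hat{R}(P_n)\geq\big((9+3\sqrt5)/4-o(1)\big)n$.
\end{observation}

\begin{proof}
We argue as in Section \ref{sec:two}. It is enough to show that $\EE|D|\leq\gamma n+1$ for some $\gamma<1$ depending only on $c$. If $N\leq2n$, then Case 1 gives $\gamma=c/4$. If $N>3n$, then at most $(c-3)n+1$ edges lie outside $T$, so we may take $\gamma=c-3$.

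If $2n<N\leq3n$, merge all blocks outside $A\cup B$ into one part $C$. Since $\EE|C|\leq N-2n\leq n$, this adds at most $1+2n^{2/3}$ to $\EE t$. An edge between distinct blocks is now crossing with probability $1-2p^2-(1-2p)^2=p(4-6p)$, so
\[\EE|D|\leq(4-6p)(cp-1)n+1.\]
The maximum of $(4-6p)(cp-1)$ over $p$ is $(2c-3)^2/(6c)$, which is less than $1$ when $3\leq c<(9+3\sqrt5)/4$. Finally, if $N\geq2.4n$, then $p\leq5/12$ and
\[(4-6p)(cp-1)\leq\frac c4(4-6p)(4p-1)=\frac c4\big(1-(1-2p)(5-12p)\big)\leq\frac c4.\qedhere\]
\end{proof}

By Observation \ref{obs:more}, only connected graphs of order between $2n$ and $2.4n$ need to be considered in the following question.

\begin{question}
Is $\hat{R}(P_n)\geq(4-o(1))n$?
\end{question}

\end{document}
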